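\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tsig}{\tilde\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Recovery Bounds for the Petz Map}
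\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how well the original, unrotated Petz map reverses a quantum channel. The loss of \emph{squared} relative entropy controls the recovery error with a universal constant. The loss of relative entropy itself does not, which disproves a conjecture of Kim and of Berta, Seshadreesan and Wilde for every value of the constant. Our bounds have optimal order and are derived from an exact integral representation of the entropy loss.
\end{abstract}

\maketitle

\section{Introduction}

The data processing inequality states that a quantum channel $\cN$ cannot increase the relative entropy $D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$. In other words, the \emph{entropy loss}
\begin{equation*}
\Delta=D(\rho\|\sigma)-D(\cN(\rho)\|\cN(\sigma))
\end{equation*}
is nonnegative. Petz \cite{Pet88} showed that it vanishes exactly when $\rho$ is recovered from $\cN(\rho)$ by the map
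\begin{equation*}
\cP(x)=\sigma^{1/2}\cN^\ast\big(\cN(\sigma)^{-1/2}x\,\cN(\sigma)^{-1/2}\big)\sigma^{1/2},
\end{equation*}
the quantum counterpart of Bayes' rule. It is a basic question whether this theorem is stable: does a small entropy loss force $\cP(\cN(\rho))$ to be close to $\rho$?

The known stability results are of two kinds. Those of the first kind have universal constants, but change the recovery map. They begin with the work of Fawzi and Renner \cite{FR15} and include \cite{Wil15,SBT17,JRSWW18,FHSW22}. For example, Junge, Renner, Sutter, Wilde and Winter proved
\begin{equation}\label{eq:JRSWW}
\Delta\geq-\frac\pi2\int_{\mathbb R}\log F\big(\rho,\cP_t(\cN(\rho))\big)\frac{dt}{\cosh^2\pi t},
\end{equation}
where $F$ is the fidelity and $\cP_t(x)=\sigma^{it}\cP(\cN(\sigma)^{-it}x\,\cN(\sigma)^{it})\sigma^{-it}$ is a rotated Petz map. Such an average does not by itself control the single value $t=0$.

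Results of the second kind keep the map $\cP$, but their constants depend on the states. The bounds of Carlen and Vershynina \cite{CV20} involve inverse eigenvalues. Gao and Wilde \cite{GW21} bound every power larger than $2$ of the error by a multiple of $\Delta$, with a constant that is polynomial in $Q(\rho\|\sigma)=\tr(\rho^2\sigma^{-1})$. This quantity is at least $e^{D(\rho\|\sigma)}$ and admits no upper bound in terms of $D(\rho\|\sigma)$. There are also bounds for $\cP$ in which $\Delta$ is replaced by the loss of a divergence of order $2$ \cite{CS22,GLMR24}.

The most prominent special case is strong subadditivity. For a tripartite state $\rho_{ABC}$, the reference state $\rho_A\otimes\rho_{BC}$ and the channel $\tr_C$, the entropy loss is the conditional mutual information $I(A:C|B)=I(A:BC)-I(A:B)$, and the recovered state is
\begin{equation*}
\rho^{\mathrm P}_{ABC}=\rho_{BC}^{1/2}\rho_B^{-1/2}\rho_{AB}\,\rho_B^{-1/2}\rho_{BC}^{1/2}.
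\end{equation*}

\begin{conjecture}[Kim \cite{Kim13}; Berta, Seshadreesan, Wilde \cite{BSW15}]
There is a universal constant $c>0$ such that $I(A:C|B)\geq c\,\norm{\rho_{ABC}-\rho^{\mathrm P}_{ABC}}_1^2$ for all states $\rho_{ABC}$.
\end{conjecture}

This is a weak form of the conjecture, whose history is discussed in \cite{LW18}. The inequality proposed in \cite{BSW15} is $I(A:C|B)\geq-\log F(\rho_{ABC},\rho^{\mathrm P}_{ABC})$, which would give $c=1/4$. Its analog for general channels \cite{SBW15} has a counterexample \cite{Bha23}, but a single counterexample leaves room for a smaller constant. For pure states the weak form is true, by \cite{FR15} and the near-optimality theorem of Barnum and Knill \cite{BK02}.

We answer the stability question up to universal constants. On the positive side, the Petz map satisfies a universal bound once the entropies are squared (Theorem~\ref{thm:universal}):
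\begin{equation*}
D(\rho\|\sigma)^2-D(\cN(\rho)\|\cN(\sigma))^2\geq\frac1{26}\,\beta\big(\rho,\cP(\cN(\rho))\big)^4\geq\frac1{416}\norm{\rho-\cP(\cN(\rho))}_1^4.
\end{equation*}
Here $\beta$ is the Bures distance. The first inequality has the optimal order whenever it is nontrivial (Theorem~\ref{thm:optimal_channels}). On the negative side, the conjecture fails for every $c>0$, even if $A$ and $C$ are classical bits. In fact, $\rho^{\mathrm P}_{ABC}$ can be almost orthogonal to $\rho_{ABC}$ while $I(A:C|B)$ is arbitrarily small (Corollary~\ref{cor:false}). The correct replacement is
\begin{equation*}
\sup\big\{\norm{\rho_{ABC}-\rho^{\mathrm P}_{ABC}}_1^2 : \dim H_A\leq d,\ I(A:C|B)\leq\delta\big\}\asymp\min\Big\{1,\delta\log\frac d\delta\Big\},
\end{equation*}
uniformly in $d\geq2$ and $0<\delta\leq1$ (Theorem~\ref{thm:optimal_cmi}). The upper estimate here refines the one of Gao and Wilde (see Remark~\ref{rem:GW}). To our knowledge, the universal bound and the matching lower estimates are new.

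The method comes from Wirth's proof of the triangle inequality for a quantum Wasserstein divergence \cite{Wir25}, which was developed further for Dirichlet forms in \cite{VW26}. Wirth constructs an analytic function on a strip whose boundary values are inner products involving isometries built from Kraus operators. The residue theorem then turns the transport cost into an integral of squared Hilbert--Schmidt distances. We obtain an identity of this type for the entropy loss (Theorem~\ref{thm:integral}). The error of the Petz map is bounded by the value of one integrand at $t=0$, so the problem becomes that of deciding how sharply this integrand can peak.

Sections~\ref{sec:bounds} and~\ref{sec:optimal} deal with finite-dimensional systems. Section~\ref{sec:infinite} carries the recovery bounds over to separable Hilbert spaces.

\subsection*{Notation}
States are density operators and logarithms are natural. The Schatten norms are denoted by $\norm\cdot_p$, and $\langle x,y\rangle=\tr(x^\ast y)$. Powers and logarithms of a positive operator $\rho$ are defined to be zero on its kernel, so $\rho^0$ is the support projection. Identity factors in tensor products are often omitted. We put $F(\rho,\omega)=\norm{\rho^{1/2}\omega^{1/2}}_1^2$ and $\beta(\rho,\omega)^2=2-2F(\rho,\omega)^{1/2}$. The distance $\beta$ does not increase under channels. By the Fuchs--van de Graaf inequality and Uhlmann's theorem \cite[Chapter 3]{Wat18},
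\begin{equation}\label{eq:bures}
\tfrac12\norm{\rho-\omega}_1\leq\beta(\rho,\omega)\leq\norm{a-b}_2\qquad\text{whenever }aa^\ast=\rho,\ bb^\ast=\omega.
\end{equation}

\section{Recovery bounds for finite-dimensional systems}\label{sec:bounds}

This section contains the integral representation of the entropy loss (Theorem~\ref{thm:integral}), the two recovery bounds that follow from it (Theorems~\ref{thm:universal} and~\ref{thm:log}) and their application to tripartite states (Corollary~\ref{cor:cmi}).

Fix finite-dimensional Hilbert spaces $H$, $K$, states $\rho$, $\sigma$ on $H$ with $\rho^0\leq\sigma^0$, and a channel $\cN(x)=\sum_jv_jxv_j^\ast$ with a finite family $\bm v=(v_j)$ of Kraus operators from $H$ to $K$. Write $\trho=\cN(\rho)$ and $\tsig=\cN(\sigma)$. Since $\rho$ is dominated by a multiple of $\sigma$, we have $\trho^0\leq\tsig^0$. The operators
\begin{equation*}
u_j=\rho^{1/2}v_j^\ast\trho^{-1/2},\qquad w_j=\sigma^{1/2}v_j^\ast\tsig^{-1/2}
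\end{equation*}
satisfy $\sum_ju_j^\ast u_j=\trho^0$, $\sum_jw_j^\ast w_j=\tsig^0$ and $\cP(x)=\sum_jw_jxw_j^\ast$.

For $\bm a\in\{\bm u,\bm v,\bm w\}$ we consider, following \cite{Wir25}, the maps
\begin{equation*}
L_{\bm a}x=(a_jx)_j,\qquad R_{\bm a}x=(xa_j^\ast)_j
\end{equation*}
with values in a direct sum of Hilbert--Schmidt spaces. For $t\in\mathbb R$ let
\begin{equation*}
\xi_t=\sigma^{-it}\rho^{1/2+it},\qquad\eta_t=\tsig^{-it}\trho^{1/2+it}.
\end{equation*}

\begin{lemma}\label{lem:unit}
The maps $L_{\bm a}$ and $R_{\bm a}$ are contractions, and $L_{\bm v}\xi_t$, $R_{\bm v}\xi_t$, $R_{\bm u}\eta_t$ and $L_{\bm w}\eta_t$ are unit vectors.
\end{lemma}
\begin{proof}
The operator $p=\sum_ja_j^\ast a_j$ is a projection, and $\norm{L_{\bm a}x}_2=\norm{px}_2$, $\norm{R_{\bm a}x}_2=\norm{xp}_2$. The inclusions of supports give $\norm{\xi_t}_2=\norm{\eta_t}_2=1$. Finally, $\tsig^0\eta_t=\eta_t=\eta_t\trho^0$.
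\end{proof}

\begin{proposition}\label{prop:analytic}
The function
\begin{equation*}
f(z)=\tr\big(\rho^{1-z}\sigma^z\cN^\ast(\tsig^{-z}\trho^{z})\big)
\end{equation*}
is entire and bounded on vertical strips. It satisfies $f(0)=1$, $f'(0)=-\Delta$ and
\begin{equation*}
f(it)=\langle L_{\bm v}\xi_t,R_{\bm u}\eta_t\rangle,\qquad f(1/2+it)=\langle R_{\bm v}\xi_t,L_{\bm w}\eta_t\rangle,\qquad t\in\mathbb R.
\end{equation*}
\end{proposition}
\begin{proof}
Inserting the four spectral decompositions shows that $f$ is a finite linear combination of functions $e^{\lambda z}$ with $\lambda\in\mathbb R$. This proves the first claim.

The operator $e=\cN^\ast(\trho^0)$ satisfies $0\leq e\leq1$ and $\tr(\rho e)=1$, so $e\rho=\rho$. Together with $\rho\sigma^0=\rho$ and $\tsig^0\trho^0=\trho^0$, this gives $f(0)=1$ and
\begin{equation*}
f'(0)=\tr\big(\rho(\log\sigma-\log\rho)e\big)+\tr\big(\trho(\log\trho-\log\tsig)\trho^0\big)=-\Delta.
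\end{equation*}
The remaining identities follow from the cyclicity of the trace:
\begin{align*}
\langle L_{\bm v}\xi_t,R_{\bm u}\eta_t\rangle&=\sum_j\tr\big(\rho^{1/2-it}\sigma^{it}v_j^\ast\tsig^{-it}\trho^{it}v_j\rho^{1/2}\big)=f(it),\\
\langle R_{\bm v}\xi_t,L_{\bm w}\eta_t\rangle&=\sum_j\tr\big(v_j\rho^{1/2-it}\sigma^{1/2+it}v_j^\ast\tsig^{-1/2-it}\trho^{1/2+it}\big)=f(1/2+it).\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Integral representation of the entropy loss]\label{thm:integral}
We have
\begin{equation*}
\Delta=\frac\pi2\int_{\mathbb R}\frac{\norm{R_{\bm v}\xi_t-L_{\bm w}\eta_t}_2^2}{\cosh^2\pi t}\,dt+\frac\pi2\int_{\mathbb R}\frac{\norm{L_{\bm v}\xi_t-R_{\bm u}\eta_t}_2^2}{\sinh^2\pi t}\,dt.
\end{equation*}
\end{theorem}
\begin{proof}
Let $g(z)=\pi^2(1-f(z))/\sin^2\pi z$. In the strip $0\leq\Re z\leq1/2$, the function $g$ decays exponentially as $\abs z\to\infty$. Its only singularity there is at $0$, where $g(z)=\Delta/z+O(1)$. We move the line of integration $\Re z=1/2$ to the imaginary axis, passing to the right of $0$ along a semicircle of radius $r$. By Cauchy's theorem,
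\begin{equation*}
i\pi^2\int_{\mathbb R}\frac{1-f(1/2+it)}{\cosh^2\pi t}\,dt=-i\pi^2\int_{\abs t>r}\frac{1-f(it)}{\sinh^2\pi t}\,dt+i\pi\Delta+O(r).
\end{equation*}
Divide by $i\pi$ and take real parts. By Lemma~\ref{lem:unit} and Proposition~\ref{prop:analytic}, the values of $2\Re(1-f)$ on the two lines are the squared distances in the statement. The identity follows by monotone convergence as $r\to0$.
\end{proof}

\begin{definition}[Recovery cost]
The \emph{recovery cost} of $(\rho,\sigma,\cN)$ is
\begin{equation*}
\cC=\norm{R_{\bm v}\xi_0-L_{\bm w}\eta_0}_2^2=2-2\Re f(1/2).
\end{equation*}
\end{definition}

Regard $a=(\rho^{1/2}v_j^\ast)_j$ and $b=(w_j\trho^{1/2})_j$ as row matrices. Then $aa^\ast=\rho$ and $bb^\ast=\cP(\trho)$, and \eqref{eq:bures} gives
\begin{equation}\label{eq:cost}
\tfrac12\norm{\rho-\cP(\trho)}_1\leq\beta(\rho,\cP(\trho))\leq\cC^{1/2}.
\end{equation}

\begin{remark}
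In the same way, $\norm{R_{\bm v}\xi_t-L_{\bm w}\eta_t}_2\geq\beta(\rho,\cP_t(\trho))$. Discarding the second integral in Theorem~\ref{thm:integral} therefore gives a version of \eqref{eq:JRSWW} for the Bures distance. The products of complex powers that make up $f$, and the idea of finding $\Delta$ as a derivative at the boundary of a strip, already occur in \cite{Wil15,JRSWW18,FHSW22}, where they are combined with interpolation inequalities.
\end{remark}

To pass from the integral to its value at $t=0$, we need to know the frequencies that occur in $\xi_t$ and $\eta_t$. Let $\rho=\sum_ar_aE_a$ and $\sigma=\sum_bs_bF_b$ be the spectral decompositions, with sums over the distinct nonzero eigenvalues. Let $\nu$ be the probability measure on $\mathbb R$ obtained by placing mass $r_a\tr(E_aF_b)$ at $\log(r_a/s_b)$ for every pair $(a,b)$. It is the law of the log-likelihood ratio of the Nussbaum--Szko\l a distributions \cite{NS09}, and
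\begin{equation}\label{eq:moments}
\int\ell\,d\nu(\ell)=D(\rho\|\sigma),\qquad\int e^{-\ell}\,d\nu(\ell)\leq1,\qquad\int e^{\ell}\,d\nu(\ell)=Q(\rho\|\sigma).
\end{equation}
In particular, $D(\rho\|\sigma)\leq\log Q(\rho\|\sigma)$ by Jensen's inequality. We write $\tilde\nu$ for the measure associated with $\trho$ and $\tsig$.

\begin{lemma}\label{lem:filter}
If $k\in L^1(\mathbb R)$, the function $k(t)\cosh\pi t$ is square integrable and $\hat k(\ell)=\int k(t)e^{it\ell}\,dt$, then
\begin{equation*}
\cC^{1/2}\leq\Big(\frac{2\Delta}\pi\int_{\mathbb R}\abs{k(t)}^2\cosh^2\pi t\,dt\Big)^{1/2}+\norm{1-\hat k}_{L^2(\nu)}+\norm{1-\hat k}_{L^2(\tilde\nu)}.
\end{equation*}
\end{lemma}
\begin{proof}
Put $\xi=\int k(t)\xi_t\,dt$ and $\eta=\int k(t)\eta_t\,dt$. By the Cauchy--Schwarz inequality and Theorem~\ref{thm:integral}, $\norm{R_{\bm v}\xi-L_{\bm w}\eta}_2$ is at most the first term on the right. The summands in
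\begin{equation*}
\xi_t=\sum_{a,b}(r_a/s_b)^{it}r_a^{1/2}F_bE_a
\end{equation*}
are mutually orthogonal, so $\norm{\xi_0-\xi}_2=\norm{1-\hat k}_{L^2(\nu)}$. Similarly, $\norm{\eta_0-\eta}_2=\norm{1-\hat k}_{L^2(\tilde\nu)}$. Since $R_{\bm v}$ and $L_{\bm w}$ are contractions, the triangle inequality finishes the proof.
\end{proof}

\begin{theorem}[Universal recovery bound]\label{thm:universal}
We have
\begin{equation*}
\beta(\rho,\cP(\trho))^4\leq\cC^2\leq26\big(D(\rho\|\sigma)^2-D(\trho\|\tsig)^2\big).
\end{equation*}
\end{theorem}
\begin{proof}
If $\Delta=0$, then $\cC=0$ by Theorem~\ref{thm:integral} and continuity in $t$. Otherwise let $\Sigma=D(\rho\|\sigma)+D(\trho\|\tsig)$ and $s=\frac14(\Delta/\Sigma)^{1/2}\leq\frac14$. We apply Lemma~\ref{lem:filter} with $k=(2s)^{-1}1_{[-s,s]}$. The square of the first term is at most
\begin{equation*}
\frac{\Delta\cosh^2\pi s}{\pi s}\leq\frac{4\cosh^2(\pi/4)}\pi(\Delta\Sigma)^{1/2}\leq\frac94(\Delta\Sigma)^{1/2}.
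\end{equation*}

Next, $1-\hat k(\ell)=\int_0^1(1-\cos s\ell x)\,dx$ lies between $0$ and $\min\{s\abs\ell/2,2\}$. Its square is thus bounded both by $s^2\ell^2/4$ and by $s\abs\ell$, and
\begin{equation*}
(2+\abs\ell)\abs{1-\hat k(\ell)}^2\leq(s^2/2+s)\ell^2\leq\tfrac98s\ell^2.
\end{equation*}
We also have $\ell^2/(2+\abs\ell)\leq\ell-1+e^{-\ell}$. For $\ell\leq0$, this holds because the right side is at least $\ell^2/2$. For $\ell\geq0$, it is equivalent to $\ell-2+(2+\ell)e^{-\ell}\geq0$, and this function is increasing and vanishes at $0$. Hence \eqref{eq:moments} yields
\begin{equation*}
\norm{1-\hat k}_{L^2(\nu)}^2\leq\tfrac98sD(\rho\|\sigma),\qquad\norm{1-\hat k}_{L^2(\tilde\nu)}^2\leq\tfrac98sD(\trho\|\tsig).
\end{equation*}
The sum of the two norms is at most $\frac32(s\Sigma)^{1/2}=\frac34(\Delta\Sigma)^{1/4}$. Altogether, $\cC^{1/2}\leq\frac94(\Delta\Sigma)^{1/4}$, and $(9/4)^4<26$.
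\end{proof}

\begin{theorem}[Logarithmic recovery bound]\label{thm:log}
If $Q(\rho\|\sigma)\leq q$ and $\Delta\leq\delta$, where $0<\delta<\sqrt q$, then
\begin{equation*}
\beta(\rho,\cP(\trho))\leq\cC^{1/2}\leq\frac{\sqrt\delta}\pi\Big(\sqrt{\log(q/\delta^2)}+8\Big).
\end{equation*}
\end{theorem}
\begin{proof}
Since $\tsig^{-1/2}\trho=L_{\bm w}^\ast R_{\bm v}(\sigma^{-1/2}\rho)$, we also have $Q(\trho\|\tsig)\leq q$. Let $a=\log\delta$, $b=\log(q/\delta)$ and
\begin{equation*}
k(t)=\frac1{2\pi\cosh\pi t}\int_a^be^{-itx}\,dx.
\end{equation*}
By Plancherel's theorem, the first term in Lemma~\ref{lem:filter} equals $\pi^{-1}(\Delta(b-a))^{1/2}$. The Fourier transform of $1/\cosh\pi t$ is $1/\cosh(\ell/2)$, which has integral $2\pi$. Therefore
\begin{equation*}
0\leq1-\hat k(\ell)=\frac1{2\pi}\int_{\mathbb R\setminus[a,b]}\frac{dx}{\cosh((\ell-x)/2)}\leq\frac2\pi\big(e^{(\ell-b)/2}+e^{(a-\ell)/2}\big).
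\end{equation*}
By \eqref{eq:moments}, each of the other two terms in Lemma~\ref{lem:filter} is at most $4\sqrt\delta/\pi$.
\end{proof}

\begin{remark}\label{rem:GW}
Gao and Wilde \cite{GW21} reach a three-term estimate of the same shape as in the last proof by truncating a resolvent integral, a device they adapt from \cite{CV20}. Theorem~\ref{thm:log} should be regarded as an optimized form of their estimate: the dependence on $q$ becomes logarithmic once the cutoff $b$ is adapted to $q$. What we add is that this form is optimal, including the constant $1/\pi$. Theorem~\ref{thm:universal}, in contrast, requires no bound on $Q(\rho\|\sigma)$.
\end{remark}

\begin{corollary}\label{cor:cmi}
Every state $\rho_{ABC}$ satisfies
\begin{equation*}
\beta(\rho_{ABC},\rho^{\mathrm P}_{ABC})^4\leq26\big(I(A:BC)^2-I(A:B)^2\big).
\end{equation*}
If $\min\{\dim H_A,\dim H_C\}\leq d$ and $I(A:C|B)\leq\delta$, where $0<\delta<d$, then also
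\begin{equation*}
\beta(\rho_{ABC},\rho^{\mathrm P}_{ABC})\leq\frac{\sqrt\delta}\pi\Big(\sqrt{2\log(d/\delta)}+8\Big).
\end{equation*}
\end{corollary}
\begin{proof}
The first bound is Theorem~\ref{thm:universal} for $\sigma=\rho_A\otimes\rho_{BC}$ and $\cN=\tr_C$. For the second, let $d_A=\dim H_A$ and take $\sigma=d_A^{-1}1_A\otimes\rho_{BC}$. The entropy loss is again $I(A:C|B)$, the recovered state is again $\rho^{\mathrm P}_{ABC}$, and
\begin{equation*}
\cC=2-2\Re\tr\big(\rho_{ABC}^{1/2}\rho_{BC}^{1/2}\rho_B^{-1/2}\rho_{AB}^{1/2}\big).
\end{equation*}
Both $\cC$ and $I(A:C|B)$ are symmetric in $A$ and $C$, so to bound $\cC$ we may assume $d_A\leq d$. The state $\sigma$ is the average of the conjugates of $\rho_{ABC}$ by the $d_A^2$ Weyl unitaries on $H_A$, one of which is the identity. Hence $\rho_{ABC}\leq d^2\sigma$. This implies $\rho_{ABC}^{1/2}\sigma^{-1}\rho_{ABC}^{1/2}\leq d^2$, and Theorem~\ref{thm:log} applies with $q=d^2$.
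\end{proof}

\section{Optimality of the recovery bounds}\label{sec:optimal}

We now show that the bounds for channels (Theorem~\ref{thm:optimal_channels}) and for tripartite states (Theorem~\ref{thm:optimal_cmi}) cannot be improved. Theorem~\ref{thm:integral} indicates what an extremal example must look like: the first integrand should have a peak of width $1/n$ at $t=0$, produced by frequencies that fill an interval of length $n$.

Fix an integer $n\geq4$ and a number $0<\kappa\leq n$, and let $\gamma=\sqrt{\kappa/(1+\kappa)}$. On $\mathbb C^{n^2}$ consider
\begin{equation*}
T=\operatorname{diag}\big(n^{-4}e^{-k/n}\big)_{k=1}^{n^2},\qquad\psi=\frac1n(1,\dots,1)^{\mathsf T},\qquad y=\gamma T^{1/2}\psi.
\end{equation*}
Since $T-yy^\ast\geq(1-\gamma^2)T$, the matrix $S=(T-yy^\ast)^{1/2}$ is positive definite. Let $K=\mathbb C^{n^2}\oplus\mathbb Ce_1\oplus\mathbb Ce_2$ and
\begin{equation*}
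S_\pm=\begin{pmatrix}S&\pm y&0\\\pm y^\ast&1&0\\0&0&1\end{pmatrix},\qquad\tau=\frac{S_+^2+S_-^2}2=T\oplus(1+\norm y^2)\oplus1.
\end{equation*}
Note that $Z=\tr\tau\leq3$. With the coordinate projections $p_\pm$ of $\mathbb C^2$, we define two states on $H=K\otimes\mathbb C^2$ by
\begin{equation}\label{eq:example}
\rho=\psi\psi^\ast\otimes\frac{1}{2},\qquad\sigma=\frac1{2Z}\sum_\pm S_\pm^2\otimes p_\pm.
\end{equation}
The channel $\cN$ is the partial trace over $\mathbb C^2$, so $\trho=\psi\psi^\ast$ and $\tsig=\tau/Z$.

\begin{proposition}\label{prop:example}
The states \eqref{eq:example} have the following properties.
\begin{enumerate}
\item[(a)] $Q(\rho\|\sigma)\leq\norm{\sigma^{-1}}\leq48n^5e^n\leq e^{4n}$.
\item[(b)] $\Delta\leq\kappa(\pi^2/n+9/n^2)\leq13\kappa/n$.
\item[(c)] $\norm{\rho-\cP(\trho)}_1\geq2\gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The square root is operator monotone, so $S\geq(1-\gamma^2)^{1/2}T^{1/2}$. Hence $\theta=\langle y,S^{-1}y\rangle$ satisfies
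\begin{equation*}
\theta\leq\gamma^2(1-\gamma^2)^{-1/2}\langle\psi,T^{1/2}\psi\rangle\leq\kappa n^{-2}\leq\tfrac14.
\end{equation*}
From $yy^\ast\leq\theta S$ and $2yy^\ast\pm(ye_1^\ast+e_1y^\ast)+\frac12e_1e_1^\ast\geq0$ we obtain
\begin{equation}\label{eq:lower}
S_\pm\geq(1-2\theta)S\oplus\tfrac12\oplus1.
\end{equation}
Thus $S_\pm$ is positive definite, and the eigenvalues of $S_\pm^2$ are at least $\frac14(1-\gamma^2)n^{-4}e^{-n}$. Since $1-\gamma^2\geq1/(2n)$ and $2Z\leq6$, this proves (a).

(b) Direct evaluation of the two relative entropies gives
\begin{equation}\label{eq:loss}
\Delta=\Big\langle\psi,\Big(\log\tau-\frac12\sum_\pm\log S_\pm^2\Big)\psi\Big\rangle.
\end{equation}
By \eqref{eq:lower} and the operator monotonicity of the logarithm,
\begin{equation*}
\Delta\leq\langle\psi,(\log T-\log(T-yy^\ast))\psi\rangle-2\log(1-2\theta).
\end{equation*}
We have $-2\log(1-2\theta)\leq8\theta\leq8\kappa/n^2$. By the resolvent formula for the logarithm and the Sherman--Morrison formula, the inner product equals
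\begin{align*}
\int_0^\infty\frac{\abs{\langle\psi,(T+u)^{-1}y\rangle}^2}{1-\langle y,(T+u)^{-1}y\rangle}\,du&\leq\kappa\int_0^\infty\langle\psi,T^{1/2}(T+u)^{-1}\psi\rangle^2\,du\\
&=\frac\kappa{n^4}\sum_{k,l=1}^{n^2}h\Big(\frac{k-l}n\Big),
\end{align*}
where $h(x)=x/(2\sinh(x/2))$ and we used $\langle y,(T+u)^{-1}y\rangle\leq\gamma^2$. The function $h$ is the Fourier transform of the weight $\pi/(2\cosh^2\pi t)$ from Theorem~\ref{thm:integral}. It is even and decreasing on $[0,\infty)$, with $h(0)=1$ and $\int_{\mathbb R}h=\pi^2$. Hence the double sum is at most $n^2(1+\pi^2n)$, and (b) follows.

(c) As $S_\pm$ is positive, the Petz map is
\begin{equation}\label{eq:petz}
\cP(x)=\frac12\sum_\pm S_\pm\tau^{-1/2}x\,\tau^{-1/2}S_\pm\otimes p_\pm.
\end{equation}
The vectors
\begin{equation}\label{eq:psi}
\psi_\pm=S_\pm\tau^{-1/2}\psi=ST^{-1/2}\psi\pm\gamma e_1
\end{equation}
have norm $1$, because $\norm{ST^{-1/2}\psi}^2=1-\gamma^2$. Since $\psi\perp e_1$, we get
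\begin{equation*}
\norm{\rho-\cP(\trho)}_1=\frac12\sum_\pm\norm{\psi\psi^\ast-\psi_\pm\psi_\pm^\ast}_1=\sum_\pm\sqrt{1-\abs{\langle\psi,\psi_\pm\rangle}^2}\geq2\gamma.\qedhere
\end{equation*}
\end{proof}

If $D(\rho\|\sigma)\leq E$ and $\Delta\leq\delta$, then Theorem~\ref{thm:universal} gives $\beta(\rho,\cP(\trho))^2\leq\min\{2,\sqrt{52E\delta}\}$. This order is attained for all values of the two parameters.

\begin{theorem}[Optimality for channels]\label{thm:optimal_channels}
For all $0<\delta\leq E$ there are states $\rho$, $\sigma$ and a channel $\cN$ such that $D(\rho\|\sigma)\leq E$, $\Delta\leq\delta$ and
\begin{equation*}
\beta(\rho,\cP(\trho))^2\geq\tfrac1{40}\min\{1,\sqrt{E\delta}\}.
\end{equation*}
Moreover, the factor $1/\pi$ in Theorem~\ref{thm:log} cannot be lowered, even in the resulting bound for $\frac12\norm{\rho-\cP(\trho)}_1$.
\end{theorem}
\begin{proof}
Take \eqref{eq:example} with $\kappa=1$ and $n=\lceil4\sqrt{E/\delta}\rceil\leq5\sqrt{E/\delta}$. Then $D(\rho\|\sigma)\leq4n$, $\Delta\leq13/n$ and $\beta(\rho,\cP(\trho))^2\geq1/2$. Add a one-dimensional summand to $H$ and $K$, and pass to the states $\varepsilon\rho\oplus(1-\varepsilon)$ and $\varepsilon\sigma\oplus(1-\varepsilon)$. Use the channel that deletes the off-diagonal blocks and acts as $\cN\oplus\mathrm{id}$ on the diagonal ones. This multiplies all three quantities by $\varepsilon$. The choice $\varepsilon=\min\{1,\sqrt{E\delta}/20\}$ proves the first claim.

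For the second, fix $\kappa$ and put $\delta=\kappa(\pi^2/n+9/n^2)$ and $q=48n^5e^n$. As $n\to\infty$,
\begin{equation*}
\sqrt\delta\Big(\sqrt{\log(q/\delta^2)}+8\Big)\to\pi\sqrt\kappa,
\end{equation*}
while $\frac12\norm{\rho-\cP(\trho)}_1\geq\gamma$. It remains to note that $\gamma/\sqrt\kappa\to1$ as $\kappa\to0$.
\end{proof}

In the tripartite problem the reference state is no longer free, since it is determined by the marginals. We give two ways to meet this constraint. The first accounts for the factor $\log(1/\delta)$ in Corollary~\ref{cor:cmi} and the second for the factor $\log d$.

\begin{lemma}\label{lem:bits}
If $n\geq4$ and $0<\varepsilon\leq e^{-9n}$, there is a state $\omega_{ABC}$ in which $A$ and $C$ are classical bits such that
\begin{equation*}
I(A:C|B)\leq10\varepsilon^2/n,\qquad\norm{\omega_{ABC}-\omega^{\mathrm P}_{ABC}}_1^2\geq\varepsilon^2/2.
\end{equation*}
\end{lemma}
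\begin{proof}
We use \eqref{eq:example} with $\kappa=1$, $H_B=K$ and $H_A=H_C=\mathbb C^2$. Let $\tilde X=\frac12(\psi e_2^\ast+e_2\psi^\ast)$ and $X=\tilde X\otimes\frac12$. Both operators have trace $0$ and trace norm $1$. Since $\sigma,\tsig\geq\lambda:=e^{-4n}$ and $\varepsilon\leq\lambda/2$,
\begin{equation*}
\omega_{ABC}=\frac12\sum_\pm p_\pm\otimes(\sigma\pm\varepsilon X)
\end{equation*}
is a state with $\omega_{BC}=\sigma$. By \eqref{eq:petz}, \eqref{eq:psi} and $S_\pm\tau^{-1/2}e_2=e_2$,
\begin{equation*}
\norm{\omega_{ABC}-\omega^{\mathrm P}_{ABC}}_1=\varepsilon\norm{X-\cP(\tilde X)}_1=\frac\varepsilon2\sum_\pm\norm{\psi-\psi_\pm}\geq\varepsilon\gamma=\frac\varepsilon{\sqrt2}.
\end{equation*}

For $\abs s\leq\varepsilon$ let $\varphi(s)=D(\sigma+sX\|\sigma)$ and $\tilde\varphi(s)=D(\tsig+s\tilde X\|\tsig)$. Then $I(A:C|B)$ is the average of $\varphi-\tilde\varphi$ over the two points $\pm\varepsilon$. We have $\varphi(0)=\varphi'(0)=0$ and, with $G=(\sigma+sX+u)^{-1}$,
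\begin{equation*}
\varphi''(s)=\int_0^\infty\tr\big((XG)^2\big)\,du,\qquad\abs{\varphi'''(s)}=2\Big|\int_0^\infty\tr\big((XG)^3\big)\,du\Big|\leq\frac4{\lambda^2}.
\end{equation*}
The corresponding statements hold for $\tilde\varphi$. Since $S_\pm e_2=\tau e_2=e_2$ and $\psi\perp e_2$, rescaling $u$ gives
\begin{equation*}
\varphi''(0)-\tilde\varphi''(0)=\frac Z2\int_0^\infty\Big\langle\psi,\Big(\frac12\sum_\pm(S_\pm^2+u)^{-1}-(\tau+u)^{-1}\Big)\psi\Big\rangle\frac{du}{1+u}.
\end{equation*}
The inner product is nonnegative because inversion is operator convex. Without the factor $(1+u)^{-1}$, its integral is the right side of \eqref{eq:loss}. Hence $\varphi''(0)-\tilde\varphi''(0)\leq39/(2n)$, and Taylor's theorem yields
\begin{equation*}
I(A:C|B)\leq\frac{39\varepsilon^2}{4n}+\frac{4\varepsilon^3}{3\lambda^2}\leq\frac{\varepsilon^2}n\Big(\frac{39}4+\frac43ne^{-n}\Big)\leq\frac{10\varepsilon^2}n.\qedhere
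\end{equation*}
\end{proof}

The second construction uses the convex-split states of Anshu, Devabathini and Jain \cite{ADJ17}.

\begin{lemma}\label{lem:split}
Let $\rho$, $\sigma$ be states on $K\otimes K'$ with $\sigma$ invertible, let $\cN=\tr_{K'}$ and let $d\in\mathbb N$. There is a state $\omega_{ABC}$ with $\dim H_A=d$ such that $I(A:C|B)\leq\Delta$ and
\begin{equation*}
\norm{\omega_{ABC}-\omega^{\mathrm P}_{ABC}}_1\geq\norm{\rho-\cP(\trho)}_1-4\sqrt{Q(\rho\|\sigma)/d}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $H_B=K^{\otimes d}$, $H_C=(K')^{\otimes d}$ and $\zeta_{BC}=\sigma^{\otimes d}$. Let $\rho_a$ be the state obtained from $\zeta_{BC}$ by replacing the $a$-th factor with $\rho$. With the coordinate projections $p_a$ of $H_A=\mathbb C^d$, put $\omega_{ABC}=d^{-1}\sum_ap_a\otimes\rho_a$. Then
\begin{equation*}
D(\rho\|\sigma)=\frac1d\sum_aD(\rho_a\|\zeta_{BC})=I(A:BC)+D(\omega_{BC}\|\zeta_{BC}),
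\end{equation*}
and likewise $D(\trho\|\tsig)=I(A:B)+D(\omega_B\|\zeta_B)$. Subtracting and using the data processing inequality, we get $I(A:C|B)\leq\Delta$.

Write $Q=Q(\rho\|\sigma)$. The number $\tr(\rho_a\rho_b\zeta_{BC}^{-1})$ equals $Q$ if $a=b$ and $1$ otherwise. Hence
\begin{equation*}
D(\omega_B\|\zeta_B)\leq D(\omega_{BC}\|\zeta_{BC})\leq\log\big(1+(Q-1)/d\big)\leq Q/d.
\end{equation*}
For any two states $\omega$, $\zeta$ with $\zeta$ invertible, integrating $2-2e^{-\ell/2}\leq\ell$ against the associated measure $\nu$ gives $\norm{\omega^{1/2}-\zeta^{1/2}}_2^2\leq D(\omega\|\zeta)$.

Now let $V=\omega_{BC}^{1/2}\omega_B^{-1/2}$ and $W=\zeta_{BC}^{1/2}\zeta_B^{-1/2}$. We have $\norm{W(x\otimes1_C)}_2=\norm x_2$ for every operator $x$ on $H_B$. Taking the partial trace over $A$ in the first step, we find
\begin{align*}
\norm{(V-W)\omega_{AB}^{1/2}}_2&=\norm{(V-W)\omega_B^{1/2}}_2\\
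&=\norm{\omega_{BC}^{1/2}-\zeta_{BC}^{1/2}+W(\zeta_B^{1/2}-\omega_B^{1/2})}_2\leq2\sqrt{Q/d}.
\end{align*}
Here the first norm is taken on $ABC$ and the other two on $BC$. By \eqref{eq:bures}, the states $\omega^{\mathrm P}_{ABC}=V\omega_{AB}V^\ast$ and $W\omega_{AB}W^\ast$ differ by at most $4\sqrt{Q/d}$ in trace norm. Finally, $W\omega_{AB}W^\ast=(\mathrm{id}_A\otimes\cP^{\otimes d})(\omega_{AB})$ and $\cP(\tsig)=\sigma$, so
\begin{equation*}
\norm{\omega_{ABC}-W\omega_{AB}W^\ast}_1=\norm{\rho-\cP(\trho)}_1.\qedhere
\end{equation*}
\end{proof}

\begin{definition}[Worst-case error]
For an integer $d\geq2$ and $0<\delta\leq1$, let $\Gamma(d,\delta)$ be the supremum of $\norm{\rho_{ABC}-\rho^{\mathrm P}_{ABC}}_1^2$ over all finite-dimensional states with $\dim H_A\leq d$ and $I(A:C|B)\leq\delta$.
\end{definition}

\begin{theorem}[Optimality for tripartite states]\label{thm:optimal_cmi}
There are universal constants $c_1,c_2>0$ such that for all $d\geq2$ and $0<\delta\leq1$,
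\begin{equation*}
c_1\min\Big\{1,\delta\log\frac d\delta\Big\}\leq\Gamma(d,\delta)\leq c_2\min\Big\{1,\delta\log\frac d\delta\Big\}.
\end{equation*}
\end{theorem}
\begin{proof}
The upper bound follows from Corollary~\ref{cor:cmi}, since $\log(d/\delta)\geq\log2$ and $\Gamma\leq4$.

For the lower bound, first let $\delta\leq e^{-76}$. Put $n=\lfloor\frac1{19}\log(1/\delta)\rfloor\geq4$ and $\varepsilon^2=\delta n/10\leq e^{-18n}$. Lemma~\ref{lem:bits} gives $\Gamma(2,\delta)\geq\delta n/20$. As $\Gamma$ is nondecreasing in both variables, there is a universal $c>0$ such that
\begin{equation*}
\Gamma(d,\delta)\geq c\,\delta\log(e/\delta)
\end{equation*}
for all $d\geq2$ and $0<\delta\leq1$. This settles the case $\log d\leq32\log(e/\delta)$.

In the remaining case let $n=\lfloor\frac18\log d\rfloor\geq4$ and $\kappa=\min\{1,\delta n/13\}$. By Proposition~\ref{prop:example}, the states \eqref{eq:example} satisfy $\Delta\leq\delta$ and $Q(\rho\|\sigma)\leq\sqrt d$. Hence Lemma~\ref{lem:split} gives $\Gamma(d,\delta)^{1/2}\geq2\gamma-4d^{-1/4}$. Since $\gamma^2\geq\kappa/2\geq2\delta/13$, we have $4d^{-1/4}\leq4(\delta/e)^8\leq\gamma$. Thus $\Gamma(d,\delta)\geq\kappa/2$, and the claim follows from $n\geq\frac1{16}\log d\geq\frac1{17}\log(d/\delta)$.
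\end{proof}

\begin{corollary}\label{cor:false}
The conjecture fails for every $c>0$, even for states in which $A$ and $C$ are classical bits. Moreover, there is a sequence of tripartite states along which
\begin{equation*}
I(A:C|B)\to0\qquad\text{and}\qquad\norm{\rho_{ABC}-\rho^{\mathrm P}_{ABC}}_1\to2.
\end{equation*}
\end{corollary}
\begin{proof}
The first claim is Lemma~\ref{lem:bits} with $n>20/c$. For the second, apply Lemma~\ref{lem:split} to the states \eqref{eq:example} with $\kappa=\sqrt n$ and $d=\lceil e^{5n}\rceil$, and let $n\to\infty$.
\end{proof}

\section{Extension to infinite-dimensional systems}\label{sec:infinite}

Since Theorems~\ref{thm:universal} and~\ref{thm:log} do not involve the dimension, they extend by approximation.

Let $H$, $K$ be separable Hilbert spaces, $\cN$ a channel between their trace classes and $\rho$, $\sigma$ states on $H$ with $D(\rho\|\sigma)<\infty$. After restricting to the supports, we may assume that $\sigma$ and $\tsig$ have trivial kernel. The Petz map \cite{Pet88} is then the unique channel such that
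\begin{equation}\label{eq:petz_general}
\cP(\tsig^{1/2}x\tsig^{1/2})=\sigma^{1/2}\cN^\ast(x)\sigma^{1/2}
\end{equation}
for all bounded operators $x$ on $K$. This formula shows that the Petz map of a composition is the composition of the Petz maps in reverse order. If $(\rho_{ab})$ is the matrix of $\rho$ in an eigenbasis of $\sigma$ with eigenvalues $s_a$, we put $Q(\rho\|\sigma)=\sum_{a,b}\abs{\rho_{ab}}^2/s_a$.

\begin{proposition}
The bounds on $\beta(\rho,\cP(\trho))$ in Theorems~\ref{thm:universal} and~\ref{thm:log} hold in this setting.
\end{proposition}
\begin{proof}
Let $P_n$ be the projection onto the first $n$ vectors of the eigenbasis of $\sigma$. Define channels from $H$ to $P_nH\oplus\mathbb C$ and back by
\begin{equation*}
\cE_n(x)=P_nxP_n\oplus\tr(P_n^\perp x),\qquad\cR_n(x\oplus c)=x+c\,\frac{P_n^\perp\sigma}{\tr(P_n^\perp\sigma)},
\end{equation*}
with $\cR_n=0$ on off-diagonal blocks. If $H$ is finite-dimensional, let both be the identity. Then $\cR_n\cE_n(\sigma)=\sigma$, and $\cR_n\cE_n\to\mathrm{id}$ pointwise in trace norm. By \eqref{eq:petz_general}, $\cR_n$ is the Petz map of $\cE_n$ with respect to $\sigma$, and $\cE_n$ is the Petz map of $\cR_n$ with respect to $\cE_n(\sigma)$. Define $\tilde\cE_n$ and $\tilde\cR_n$ in the same way from $\tsig$.

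Consider the finite-dimensional states $\rho_n=\cE_n(\rho)$, $\sigma_n=\cE_n(\sigma)$ and the channel $\cN_n=\tilde\cE_n\cN\cR_n$, whose Petz map is $\cP_n=\cE_n\cP\tilde\cR_n$. We have $D(\rho_n\|\sigma_n)\leq D(\rho\|\sigma)$ by data processing. Also $Q(\rho_n\|\sigma_n)\leq Q(\rho\|\sigma)$, because $(\sum_{a>n}\rho_{aa})^2\leq\sum_{a>n}s_a\cdot\sum_{a>n}\rho_{aa}^2/s_a$.

The states $\omega_n=\tilde\cR_n\cN_n(\rho_n)$ converge to $\trho$ in trace norm, and $\tilde\cR_n\cN_n(\sigma_n)=\tsig$. By data processing and the lower semicontinuity of the relative entropy \cite[Chapter 5]{OP93},
\begin{equation*}
\liminf_{n\to\infty}D(\cN_n(\rho_n)\|\cN_n(\sigma_n))\geq\liminf_{n\to\infty}D(\omega_n\|\tsig)\geq D(\trho\|\tsig).
\end{equation*}
On the other hand,
\begin{equation*}
\beta\big(\rho_n,\cP_n\cN_n(\rho_n)\big)\geq\beta\big(\cR_n\cE_n(\rho),\cR_n\cE_n\cP(\omega_n)\big)\to\beta(\rho,\cP(\trho)).
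\end{equation*}
Hence the bound of Theorem~\ref{thm:universal} passes to the limit. For the other bound, fix $\delta'\in(\delta,\sqrt q)$. The entropy loss of $(\rho_n,\sigma_n,\cN_n)$ is at most $\delta'$ for large $n$. Apply Theorem~\ref{thm:log} with $\delta'$, let $n\to\infty$ and then let $\delta'\to\delta$.
\end{proof}

\end{document}
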